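\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, tikz-cd, enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title[Bounded acyclicity and relative covers]
      {Bounded acyclicity and relative covers:\\
       a short proof of the vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wS}{\widetilde{S}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
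\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\St}{St}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Li, L\"oh, and Moraschini on
  the comparison map of a CW-pair with a uniformly boundedly acyclic
  relative cover. The proof maps one explicit double complex to the
  Mayer--Vietoris double complex of the cover, and its only input from
  bounded cohomology is Gromov's mapping theorem. It also shows that
  the uniformity hypothesis can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Allowing only bounded singular cochains on a pair of spaces~$(X,A)$
leads to bounded cohomology, and forgetting the bound gives the
comparison map
\[
  \comp^*\colon H^*_b(X,A)\to H^*(X,A)\,.
\]
For oriented compact manifolds, this map detects whether the relative
simplicial volume is positive. Classical theorems of
Gromov~\cite{Gromov} and Ivanov~\cite{IvanovNotes} constrain the
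comparison map of a space by means of its amenable open covers. Li,
L\"oh, and Moraschini~\cite[Theorem~1.1]{LLM} extended these theorems
to pairs and to uniformly boundedly acyclic covers.

We reprove their result on the basis of two observations:
\begin{itemize}
\item The target of the comparison map is ordinary cohomology. Bounded
  primitives can therefore be chosen for one orbit of simplices of the
  lifted nerve at a time, without a common bound;
\item Over a simplex that meets the subspace, the relevant relative
  bounded cohomology is zero in all degrees. Pairs can therefore be
  handled by the same computation as spaces.
\end{itemize}

\subsection{Boundedly acyclic stabilisers}

Let $\calU$ be a cover of a connected CW-complex~$X$ by path-connected
open sets. Consider the subgroups
\begin{equation}\label{eq:groups}
  \bigcap_{i=0}^p g_i\cdot\im\bigl(\pi_1(U_i)\to\pi_1(X)\bigr)\cdot g_i^{-1}
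  \qquad\bigl(p\ge0,\ U_i\in\calU,\ g_i\in\pi_1(X)\bigr)\,.
\end{equation}
In~\cite{LLM}, the cover is called \emph{uniformly boundedly acyclic}
if all these groups are boundedly acyclic and if, in each positive
degree, their bounded cocycles of norm at most~$1$ have primitives
whose norms admit a common bound.

We only need part of the first condition. Lift~$\calU$ to the
universal covering. If finitely many lifted sets have a common point,
their joint stabiliser is one of the groups~\eqref{eq:groups}. We say
that $\calU$ has \emph{boundedly acyclic stabilisers away from~$A$} if
this group is boundedly acyclic whenever none of the common points
lies over~$A$ (Definition~\ref{def:lifted}).

\subsection{Vanishing via double complexes}

The notions of relative cover, [weak] convexity, relative
multiplicity, and nerve pair are those of~\cite{LLM}; they are
recalled in Section~\ref{subsec:covers}.

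\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
  Let $(X,A)$ be a CW-pair such that $X$ is path-connected and
  $\pi_1(A,x)\to\pi_1(X,x)$ has amenable (e.g., trivial) kernel for
  every~$x\in A$. Let $\calU$ be a relative cover of~$(X,A)$ with
  boundedly acyclic stabilisers away from~$A$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item We have $\comp^k=0$ for $k\ge\mult(\calU)$. If $\calU$ is
    weakly convex, then $\comp^k=0$ already for
    $k\ge\mult_A(\calU)$.
  \item If $\calU$ is convex and
    $\nu\colon(X,A)\to(|N(\calU)|,|N_A(\calU)|)$ is a nerve map, then
    there is a linear map that completes the commutative triangle
    \[\begin{tikzcd}
      H^*_b(X,A)\ar{r}{\comp^*}\ar[dashed]{dr} & H^*(X,A)\\
      & H^*(|N(\calU)|,|N_A(\calU)|)\,.\ar{u}[swap]{H^*(\nu)}
    \end{tikzcd}\]
  \end{enumerate}
\end{thm}

This contains both parts of~\cite[Theorem~1.1]{LLM}, where $\calU$ is
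uniformly boundedly acyclic and $A$ has finitely many components, all
$\pi_1$-injective (Corollary~\ref{cor:LLM}). The results of~\cite{LLM}
on glueings, $\ell^2$-Betti numbers, and mapping degrees are not
treated here.

The original proof builds on work of L\"oh and Sauer~\cite{LS}. It
constructs classifying spaces of group pairs for families of subgroups
and computes their equivariant bounded cohomology. This requires a
Shapiro lemma with norm control, the cohomology of bounded products,
and the fundamental lemma for boundedly acyclic resolutions. None of
these steps occurs below. We quote just two theorems, the mapping
theorem (also used in~\cite{LLM}) and the theorem on small simplices.

Capovilla~\cite{Capovilla} gave a proof through multicomplexes for
amenable covers of triangulable pairs. In that setting, the passage to
amenable kernels and the bound~$\mult(\calU)$ are due to him. He left
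open whether they extend to boundedly acyclic
covers~\cite[Remark~1.2]{Capovilla}; Theorem~\ref{thm:intro} shows that
they do. A recent absolute vanishing theorem of Capovilla, Casali, and
Moraschini concerns universally boundedly acyclic
covers~\cite[Theorem~6.1]{CCM}.

The closest predecessors of our method are due to Ivanov and Raptis.
In the absolute case, Ivanov~\cite{IvanovLeray} factors the comparison
map through the double complex of bounded cochains on the
intersections of the cover, after enlarging the space and the cover.
We take from him the use of such a double complex with unrestricted
products. However, his hypothesis concerns the images of the
fundamental groups of the intersections. These are merely subgroups of
the groups~\eqref{eq:groups}, and bounded acyclicity does not pass to
subgroups. Raptis~\cite{Raptis} replaces the intersections by a
diagram of spaces over~$X$ and takes homotopy limits; he also obtains
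relative statements in this way. Our double complex can be viewed as an
explicit instance of his principle. What we add is the choice of
diagram: the covering spaces of~$X$ that belong to the stabilisers,
each taken relative to at most one component of the preimage of~$A$.

\subsection{Conventions}

All cochains have real coefficients and all groups are discrete. The
complex~$C^*(Z,C)$ consists of the functions on singular simplices
of~$Z$ that vanish on the simplices in~$C$, and $C^*_b(Z,C)$ is the
subcomplex of bounded functions. Components are path components. A
\emph{quasi-isomorphism} is a cochain map that is bijective on
cohomology.

\section{Relative open covers and lifted simplices}

This section contains the definitions and the covering theory that we
need. The material is essentially that of~\cite[Section~4]{LLM}
and~\cite[Section~4]{LS}; we include the proofs.

\subsection{Relative covers and their nerves}\label{subsec:covers}

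Let $(X,A)$ be a pair of spaces and let $\calU$ be a set of non-empty
path-connected open subsets that covers~$X$. We fix a total order
on~$\calU$. For a tuple $\tau=(U_0,\dots,U_p)$ with $U_0<\dots<U_p$,
put $U_\tau\coloneqq U_0\cap\dots\cap U_p$.

\begin{defn}[Nerve pair, multiplicity]
  The simplices of the \emph{nerve}~$N=N(\calU)$ are the tuples~$\tau$
  with $U_\tau\neq\emptyset$. Those with $U_\tau\cap A\neq\emptyset$
  form the subcomplex~$N_A=N_A(\calU)$. We write $S_p$ for the set of
  $p$-simplices of~$N$.

  The \emph{multiplicity}~$\mult(\calU)$ is the supremum of the numbers
  of vertices of the simplices of~$N$. Taking only the simplices
  outside~$N_A$ gives the \emph{relative
  multiplicity}~$\mult_A(\calU)$; here $\sup\emptyset=0$.

  A \emph{nerve map} $\nu\colon(X,A)\to(|N|,|N_A|)$ is a continuous map
  whose barycentric coordinates form a partition of unity subordinate
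  to~$\calU$.
\end{defn}

\begin{defn}[Relative cover]
  We call $\calU$ a \emph{relative cover} of~$(X,A)$ if every
  $U\in\calU$ that meets~$A$ has the following two properties:
  \begin{enumerate}[label=(RC\arabic*)]
  \item\label{RC1} The set~$U\cap A$ is path-connected;
  \item\label{RC2} For $x\in U\cap A$, the groups $\pi_1(U\cap A,x)$
    and $\pi_1(U,x)$ have the same image in~$\pi_1(X,x)$.
  \end{enumerate}
  It is \emph{weakly convex} if $A$ meets every component of~$U_\tau$
  for all~$\tau\in N_A$, and \emph{convex} if $U_\tau$ is
  path-connected for all~$\tau\in N$.
\end{defn}

\subsection{Lifted simplices}

\begin{setup}\label{setup}
  \hfil
  \begin{itemize}
  \item Let $(X,A)$ be a CW-pair such that $X$ is path-connected and
    the kernel of $\pi_1(A,x)\to\pi_1(X,x)$ is amenable for
    every~$x\in A$;
  \item Let $\pi\colon\wX\to X$ be the universal covering, with deck
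    transformation group $G\cong\pi_1(X)$, and let
    $\wA\coloneqq\pi^{-1}(A)$;
  \item Let $\calU$ be a totally ordered relative cover of~$(X,A)$.
  \end{itemize}
\end{setup}

\begin{defn}[Lifted simplex]\label{def:lifted}
  A \emph{lifted simplex} over $\tau=(U_0,\dots,U_p)\in S_p$ is a tuple
  $\sigma=(V_0,\dots,V_p)$, where $V_i$ is a component
  of~$\pi^{-1}(U_i)$ and
  \[
    V_\sigma\coloneqq V_0\cap\dots\cap V_p\neq\emptyset\,.
  \]
  As $\pi(V_i)=U_i$, the simplex~$\tau$ is determined by~$\sigma$. The
  lifted $p$-simplices form a $G$-set~$\wS_p$, and deleting the $i$-th
  entry defines a $G$-map $\partial_i\colon\wS_{p+1}\to\wS_p$. We
  write~$G_\sigma$ for the stabiliser of~$\sigma$.

  The cover~$\calU$ has \emph{boundedly acyclic stabilisers away
  from~$A$} if $G_\sigma$ is boundedly acyclic, i.e.,
  $H^q_b(G_\sigma)=0$ for all~$q>0$, whenever
  $V_\sigma\cap\wA=\emptyset$.
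\end{defn}

Two facts are immediate from the definition. If a singular simplex~$s$
of~$\wX$ (for instance a point) projects into~$U_\tau$, then there is
exactly one lifted simplex~$\sigma$ over~$\tau$ such that $s$ lies
in~$V_\sigma$; we call it~$\sigma(\tau,s)$. Moreover, if $\sigma$ lies
over~$\tau$, then a path that starts in~$V_\sigma$ and projects
into~$U_\tau$ stays in~$V_\sigma$.

\begin{lem}[Properties of lifted simplices]\label{lem:lifts}
  Assume Setup~\ref{setup}, and let $\sigma$ be a lifted simplex
  over~$\tau$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{i:one} The set~$V_\sigma$ meets at most one component
    of~$\wA$.
  \item\label{i:weak} If $\calU$ is weakly convex and $\tau\in N_A$,
    then $V_\sigma$ meets~$\wA$.
  \item\label{i:convex} If $\calU$ is convex, then every lifted simplex
    over~$\tau$ is a $G$-translate of~$\sigma$.
  \end{enumerate}
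\end{lem}
\begin{proof}
  \ref{i:one} We join any two points $y,y'\in V_0\cap\wA$ by a path
  in~$\wA$. By~\ref{RC1}, there is a path in~$U_0\cap A$ from~$\pi(y')$
  to~$\pi(y)$. Moving~$y'$ along its lift, we may assume that
  $\pi(y')=\pi(y)$. A path in~$V_0$ from~$y$ to~$y'$ then projects to a
  loop in~$U_0$. By~\ref{RC2}, its class in~$\pi_1(X,\pi(y))$ contains
  a loop in~$A$. The lift of the latter at~$y$ runs in~$\wA$ and ends
  at~$y'$.

  \ref{i:weak} Take $y\in V_\sigma$ and a path in~$U_\tau$
  from~$\pi(y)$ to~$A$. Its lift at~$y$ ends in~$V_\sigma\cap\wA$.

  \ref{i:convex} Let $\sigma'$ lie over~$\tau$, and take
  $y\in V_\sigma$ and $y'\in V_{\sigma'}$. Moving~$y$ along the lift of
  a path in~$U_\tau$, we may assume that $y'=gy$ for some~$g\in G$.
  Then $\sigma'=\sigma(\tau,gy)=g\sigma$.
\end{proof}

\section{Bounded cohomology and double complexes}

We collect the classical tools. Relative covers and bounded acyclicity
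play no role in this section.

\subsection{The mapping theorem}

\begin{thm}[{Mapping theorem~\cite[Section~3.1]{Gromov}%
  \cite{IvanovNotes,FM}}]\label{thm:mapping}
  Every connected CW-complex~$Z$ satisfies
  $H^*_b(Z)\cong H^*_b(\pi_1(Z))$. A map between connected CW-complexes
  that is surjective on fundamental groups, with amenable kernel,
  induces an isomorphism in bounded cohomology.
\end{thm}

\subsection{Double complexes}

Let $(K^{p,q})_{p,q\ge0}$ be a double complex, with commuting
differentials~$\delta$ of bidegree~$(1,0)$ and~$d$ of
bidegree~$(0,1)$. Its total complex~$\Tot K$ has the differential
$D=\delta+(-1)^p d$. We recall the usual staircase
argument~\cite[\S8]{BT}.

\begin{lem}[Staircase lemma]\label{lem:stair}
  If all columns~$K^{p,*}$ are exact in positive degrees, then the
  inclusion of $R^*\coloneqq\ker(d\colon K^{*,0}\to K^{*,1})$
  into~$\Tot K$ is a quasi-isomorphism. The same holds for rows and
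  $\ker(\delta\colon K^{0,*}\to K^{1,*})$.
\end{lem}
\begin{proof}
  Let $x\in\Tot^kK$ with $Dx\in R^{k+1}$. Suppose that $x$ has a
  non-zero component $x^{p,q}$ with $q>0$, and take $q$ maximal. Then
  $dx^{p,q}=0$, so $x^{p,q}=(-1)^p dy$ with $y\in K^{p,q-1}$, and all
  components of $x-Dy$ have second degree less than~$q$. By induction,
  $x$ differs by a coboundary from some~$x'\in K^{k,0}$. Since
  $Dx'=Dx\in K^{k+1,0}$, we have $x'\in R^k$. This gives injectivity on
  cohomology, and the case~$Dx=0$ gives surjectivity. The argument for
  rows is symmetric.
\end{proof}

\subsection{The Mayer--Vietoris double complex}

Let $\calU$ and $(N,N_A)$ be as in Section~\ref{subsec:covers}.
Consider a pair~$(Z,C)$ and an open cover $\calW=(W_U)_{U\in\calU}$
of~$Z$ whose intersections~$W_\tau$ satisfy
\begin{equation}\label{eq:model}
  W_\tau\neq\emptyset\ \Rightarrow\ \tau\in N
  \qquad\text{and}\qquad
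  W_\tau\cap C\neq\emptyset\ \Rightarrow\ \tau\in N_A\,.
\end{equation}
The main example is the cover~$\calU$ of~$(X,A)$ itself. The
Mayer--Vietoris double complex~\cite[\S15]{BT} is
\[
  E^{p,q}(\calW)\coloneqq\prod_{\tau\in S_p}C^q(W_\tau,W_\tau\cap C)\,,
  \qquad
  (\delta f)_\tau\coloneqq\sum_i(-1)^i f_{\partial_i\tau}|_{W_\tau}\,,
\]
with the singular coboundary as~$d$. There are cochain maps
\[
  C^*(Z,C)\xrightarrow{\ \varepsilon\ }\Tot E(\calW)
  \xleftarrow{\ \iota\ }C^*(N,N_A)\,.
\]
Here $\varepsilon$ restricts a singular cochain to the sets~$W_U$. For
a simplicial cochain~$c$, the component~$\iota(c)_\tau$ is the
constant $0$-cochain with value~$c(\tau)$.

\begin{lem}[Mayer--Vietoris principle]\label{lem:MV}
  The map~$\varepsilon$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
  Call a singular simplex \emph{small} if it lies in a member
  of~$\calW$. The row~$E^{*,q}(\calW)$ is a product over the small
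  $q$-simplices~$s$ that do not lie in~$C$. The factor of~$s$ is the
  cochain complex of the full simplex on the non-empty set
  $\{U\mid\im s\subset W_U\}$, which has the cohomology of a point.
  Hence the rows are exact in positive degrees, and the kernel
  of~$\delta$ on~$E^{0,*}(\calW)$ is the complex of relative cochains
  defined on small simplices.

  For every open cover, the inclusion of small chains into all singular
  chains is a chain homotopy
  equivalence~\cite[Proposition~2.21]{Hatcher}. Applying this to~$Z$
  and~$C$ and using the five lemma, we see that restriction
  from~$C^*(Z,C)$ to the above kernel is a quasi-isomorphism. Now apply
  Lemma~\ref{lem:stair}.
\end{proof}

We thus obtain the \emph{Leray map}
\[
  \ell_\calW\coloneqq H^*(\varepsilon)^{-1}\circ H^*(\iota)
  \colon H^*(N,N_A)\to H^*(Z,C)\,.
\]
In the absolute case, it is known to agree with the map induced by a
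nerve map~\cite{FMaffei}\cite[Section~6]{IvanovLeray}. The following
consequence of naturality is enough for us.

\begin{lem}[Leray map and nerve map]\label{lem:nerve}
  For every nerve map~$\nu$, the map~$\ell_\calU$ factors
  through~$H^*(\nu)$.
\end{lem}
\begin{proof}
  Let $\St_U\subset|N|$ be the set of points with positive
  $U$-coordinate, and let $W_U\coloneqq\nu^{-1}(\St_U)\subset U$. The
  covers~$\St$ of~$(|N|,|N_A|)$ and~$\calW$ of~$(X,A)$
  satisfy~\eqref{eq:model}. Restriction and pullback along~$\nu$ give
  maps of double complexes $E(\calU)\to E(\calW)\leftarrow E(\St)$ that
  are compatible with~$\varepsilon$ and~$\iota$. Therefore
  $\ell_\calU=\ell_\calW=H^*(\nu)\circ\ell_{\St}$.
\end{proof}

\section{A vanishing theorem for the comparison map}

We now define the double complex of bounded cochains, compute its
columns, and map it to~$E(\calU)$. Throughout, we work in
Setup~\ref{setup}.

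\subsection{The double complex of the stabilisers}

For a lifted simplex~$\sigma$, let $B_\sigma$ be the component of~$\wA$
that meets~$V_\sigma$, and let $B_\sigma\coloneqq\emptyset$ if there is
none. This is well-defined by Lemma~\ref{lem:lifts}~\ref{i:one}, and we
have
\begin{equation}\label{eq:B}
  V_\sigma\cap\wA\subset B_\sigma\subset\wA\,,\qquad
  B_{g\sigma}=gB_\sigma\,,\qquad
  B_\sigma\subset B_{\partial_i\sigma}\,.
\end{equation}

\begin{defn}[Double complex of the stabilisers]
  We set
  \[
    K^{p,q}\coloneqq
    \Bigl(\prod_{\sigma\in\wS_p}C^q_b(\wX,B_\sigma)\Bigr)^G\,,
    \qquad
    (\delta f)_\sigma\coloneqq\sum_i(-1)^i f_{\partial_i\sigma}\,,
  \]
  with the singular coboundary as~$d$. Invariance means that
  $f_{g\sigma}(gs)=f_\sigma(s)$ for all~$g\in G$ and all singular
  simplices~$s$. By~\eqref{eq:B}, this is a double complex.
\end{defn}

Each~$f_\sigma$ is defined on all of~$\wX$, and its bound may depend
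on~$\sigma$. Since the $0$-cocycles on~$\wX$ are the constants, the
kernel of $d\colon K^{p,0}\to K^{p,1}$ is
\[
  R^p=\bigl\{c\colon\wS_p\to\R\bigm|
  c\text{ is $G$-invariant and }c(\sigma)=0
  \text{ if }V_\sigma\cap\wA\neq\emptyset\bigr\}\,.
\]

\begin{prop}[Exactness of the columns]\label{prop:columns}
  If $\calU$ has boundedly acyclic stabilisers away from~$A$, then the
  inclusion $j\colon R^*\to\Tot K$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
  An element of~$K^{p,q}$ amounts to one $G_\sigma$-invariant cochain
  in~$C^q_b(\wX,B_\sigma)$ for each~$\sigma$ in a set of orbit
  representatives of~$\wS_p$. The singular simplices
  of~$G_\sigma\backslash\wX$ are the $G_\sigma$-orbits of those
  of~$\wX$. Hence
  \[
    K^{p,*}\cong\prod_{[\sigma]\in G\backslash\wS_p}
    C^*_b(G_\sigma\backslash\wX,\,G_\sigma\backslash B_\sigma)\,.
  \]
  Cohomology commutes with products. By Lemma~\ref{lem:stair}, it thus
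  suffices to show that each factor is exact in positive degrees.

  If $B_\sigma=\emptyset$, then the factor computes~$H^*_b(G_\sigma)$
  by Theorem~\ref{thm:mapping}, and $G_\sigma$ is boundedly acyclic by
  hypothesis.

  Otherwise, $B_\sigma$ is path-connected and $G_\sigma$-invariant, so
  the homomorphism
  \[
    \pi_1(G_\sigma\backslash B_\sigma)\to
    \pi_1(G_\sigma\backslash\wX)\cong G_\sigma
  \]
  is surjective with kernel~$\pi_1(B_\sigma)$. This group is isomorphic
  to the kernel of $\pi_1(A,x)\to\pi_1(X,x)$ for $x\in\pi(B_\sigma)$,
  and hence amenable. By Theorem~\ref{thm:mapping}, the restriction
  $C^*_b(G_\sigma\backslash\wX)\to C^*_b(G_\sigma\backslash B_\sigma)$
  is a quasi-isomorphism. It is surjective (extend by zero), so its
  kernel, which is our factor, is exact.
\end{proof}

\subsection{The relative vanishing theorem}

\begin{thm}[Relative vanishing theorem]\label{thm:main}
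  Assume Setup~\ref{setup}, and let $\calU$ have boundedly acyclic
  stabilisers away from~$A$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{i:van} We have $\comp^k=0$ for $k\ge\mult(\calU)$. If
    $\calU$ is weakly convex, then $\comp^k=0$ for
    $k\ge\mult_A(\calU)$.
  \item\label{i:fac} If $\calU$ is convex, then $\comp^*$ factors
    through~$H^*(\nu)$ for every nerve map~$\nu$.
  \end{enumerate}
\end{thm}
\begin{proof}
  We construct a commutative diagram of cochain complexes
  \[\begin{tikzcd}
    C^*_b(X,A)\ar{r}{a}\ar[hook]{d} & \Tot K\ar{d}{r}
      & R^*\ar{l}[swap]{j}\\
    C^*(X,A)\ar{r}{\varepsilon} & \Tot E(\calU)\,.
  \end{tikzcd}\]
  For $z\in C^q_b(X,A)$, put $a(z)_\sigma\coloneqq\pi^*z$ for
  all~$\sigma\in\wS_0$. Then $a(z)\in K^{0,q}$ and $\delta a(z)=0$, so
  $a$ is a cochain map.

  For $f\in K^{p,q}$, $\tau\in S_p$, and a singular $q$-simplex~$s$
  in~$U_\tau$, choose a lift~$\tilde s$ to~$\wX$ and put
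  \[
    r(f)_\tau(s)\coloneqq f_\sigma(\tilde s)\,,
    \qquad\text{where }\sigma=\sigma(\tau,\tilde s)\,.
  \]
  By invariance of~$f$, this does not depend on the lift. If $s$ lies
  in~$A$, then $\tilde s$ lies in $V_\sigma\cap\wA\subset B_\sigma$ and
  the value is zero. Thus $r(f)\in E^{p,q}(\calU)$. The map~$r$
  commutes with~$d$ and~$\delta$ because
  \[
    \sigma(\tau,\partial_i\tilde s)=\sigma(\tau,\tilde s)
    \qquad\text{and}\qquad
    \sigma(\partial_i\tau,\tilde s)=\partial_i\sigma(\tau,\tilde s)\,.
  \]
  Finally, $r(a(z))_U(s)=z(s)$, so the square commutes.

  The maps~$\varepsilon$ and~$j$ are quasi-isomorphisms by
  Lemma~\ref{lem:MV} and Proposition~\ref{prop:columns}. Hence
  $\comp^*$ is the composition
  \begin{equation}\label{eq:factor}
    H^*_b(X,A)\xrightarrow{H^*(j)^{-1}\circ H^*(a)}H^*(R^*)
    \xrightarrow{H^*(\varepsilon)^{-1}\circ H^*(r\circ j)}H^*(X,A)\,.
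  \end{equation}

  \ref{i:van} If $k\ge\mult(\calU)$, then $\wS_k$ is empty. If
  $k\ge\mult_A(\calU)$, then all $k$-simplices of~$N$ belong to~$N_A$;
  for weakly convex~$\calU$, Lemma~\ref{lem:lifts}~\ref{i:weak} then
  shows that $V_\sigma$ meets~$\wA$ for all~$\sigma\in\wS_k$. In both
  cases $R^k=0$, and $\comp^k=0$ by~\eqref{eq:factor}.

  \ref{i:fac} By Lemma~\ref{lem:lifts}~\ref{i:convex}, the projection
  identifies $G\backslash\wS_p$ with~$S_p$, compatibly with faces.
  Convex covers are weakly convex, so by
  Lemma~\ref{lem:lifts}~\ref{i:weak} the set~$V_\sigma$ meets~$\wA$ if
  and only if $\sigma$ lies over a simplex of~$N_A$. This identifies
  $R^*$ with~$C^*(N,N_A)$, and the formula for~$r$ identifies $r\circ j$
  with~$\iota$. The second map in~\eqref{eq:factor} is
  therefore~$\ell_\calU$, which factors through~$H^*(\nu)$ by
  Lemma~\ref{lem:nerve}.
\end{proof}

\begin{cor}[{\cite[Theorem~1.1]{LLM}}]\label{cor:LLM}
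  Let $(X,A)$ be a CW-pair such that $X$ is path-connected and all
  components of~$A$ are $\pi_1$-injective in~$X$. Then both conclusions
  of Theorem~\ref{thm:main} hold for every uniformly boundedly acyclic
  relative cover of~$(X,A)$.
\end{cor}
\begin{proof}
  The kernels in Setup~\ref{setup} are trivial. The stabiliser of a
  component of~$\pi^{-1}(U)$ is a conjugate of
  $\im(\pi_1(U)\to\pi_1(X))$, and $G_\sigma$ is the intersection of the
  stabilisers of the entries of~$\sigma$. So $G_\sigma$ is one of the
  groups~\eqref{eq:groups} and hence boundedly acyclic.
\end{proof}

\begin{rem}[Amenable covers]
  Subgroups of amenable groups are amenable and hence boundedly
  acyclic. Thus Theorem~\ref{thm:main} applies to all amenable relative
  covers. This recovers~\cite[Theorem~1.2]{LLM} (with the usual duality
  argument for the statement on simplicial volume) and, for
  connected~$X$, \cite[Theorems~1 and~2]{Capovilla}.
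\end{rem}

\end{document}
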